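\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SDP}[theorem]{SDP}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\vbm}{\textsf{VBM}}
\newcommand{\phiv}{\phi^{\mathsf V}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Semi-random Graphs with Planted Sparse Vertex Cuts:\\ A Short Proof of Exact Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louis and Venkat showed that a semidefinite program exactly recovers a planted sparse vertex cut in a semi-random graph, even against a monotone adversary. Their proof builds a dual certificate from a multicommodity flow.

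We give a short proof that uses neither duality nor flows. We measure each SDP vector from the mean of its side of the cut, and check that whatever the boundary vertices save in the objective, the other vertices pay twice over. The proof covers the whole parameter range of the original theorem. It also shows that nearly optimal SDP solutions reveal the cut.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $\emptyset\neq S\subsetneq V$. Write $\partial S$ for the set of vertices, on either side, that lie on an edge between $S$ and $V\setminus S$. The \emph{vertex expansion} of $S$ is
\[
\phiv(S)=|V|\,\frac{|\partial S|}{|S|\,|V\setminus S|}.
\]
Minimizing $\phiv$ is NP-hard, so it is natural to ask which structured instances can be solved exactly. Louis and Venkat \cite{LV18} proposed a semi-random model of two communities that meet only through small sets of representatives. Their main theorem says that a semidefinite program (SDP) finds the two communities with high probability. We reprove this theorem by bounding the cost of an arbitrary feasible SDP solution directly.

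\paragraph{Organization.}
Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the theorem, and Section~\ref{sec:related} records the ideas that we borrow. The relaxation and an outline of the argument follow in Sections~\ref{sec:sdp} and~\ref{sec:overview}. The proof is in Section~\ref{sec:proof}.

\subsection{The Vertex Expansion Block Model}\label{sec:model}

\begin{definition}[The \vbm\ model \cite{LV18}]\label{def:vbm}
A graph $G$ from $\vbm(n,\e_1,\e_2,p_1,p_2,c,r,\lambda_1,\lambda_2)$ is built on $V=\{1,\dots,n\}$ in five steps. Only the second step is random.
\begin{enumerate}
\item Split $V$ into halves $S,S'$. Choose \emph{boundaries} $T\subset S$ and $T'\subset S'$ with $|T|=\e_1n$ and $|T'|=\e_2n$. Call $K=S\setminus T$ and $K'=S'\setminus T'$ the \emph{interiors}.
\item Independently, each pair in $K\times T$ becomes an edge with probability $p_1$, and each pair in $K'\times T'$ with probability $p_2$.
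\item Place any graph of spectral gap at least $\lambda_1$ on $K$, and any graph of spectral gap at least $\lambda_2$ on $K'$. In each, the degrees are positive and within a factor $r$ of one another.
\item Place any bipartite graph $\cF$ between $T$ and $T'$ in which all degrees lie in $[1,c]$.
\item A \emph{monotone adversary} inserts any further edges inside $S$, inside $S'$, and between $T$ and $T'$.
\end{enumerate}
\end{definition}

Here the spectral gap is the second smallest eigenvalue of the normalized Laplacian. We take $c\ge1$ throughout. The definition in \cite{LV18} also permits $c<1$, meaning that $\cF$ is empty. That case serves their approximation results, while their proof of exact recovery requires $\cF$ to cover $T\cup T'$. Appendix~\ref{app:bad} shows that exact recovery is impossible in general when $c<1$.

\subsection{Our Results}\label{sec:results}

Assume $\lambda_1,\lambda_2>0$, and put
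\[
\lambda=\min\{\lambda_1,\lambda_2\},\qquad \gamma=2+r/\lambda,\qquad h=8c\gamma .
\]

\begin{theorem}\label{thm:main}
There is a polynomial time algorithm with the following guarantee. If $G$ is generated as in Definition~\ref{def:vbm}, with
\begin{equation}\label{eq:range}
\frac1n\le\e_k\le\frac1{64h}\qquad\text{and}\qquad p_kn\ge\max\{32h,\ 128\ln n\}\qquad(k=1,2),
\end{equation}
then the algorithm, given only $G$, returns the partition $\{S,S'\}$ with probability at least $1-1/n$.
\end{theorem}

The main theorem of Louis and Venkat \cite[Theorem 1.2]{LV18} asserts recovery when $p_k>c_1(\log n)/n$, $\e_k\in[1/n,c_2]$, $c\le c_3$, $r\le c_4$ and $\lambda_k\ge c_5$, for suitable constants $c_1,\dots,c_5$. Theorem~\ref{thm:main} gives this for \emph{every} choice of $c_3,c_4\ge1$ and $c_5>0$: with $h_0=8c_3(2+c_4/c_5)$, take $c_1=32h_0$ and $c_2=1/(64h_0)$.

The dependence on the parameters also improves. The proof in \cite{LV18} asks for $\e_k=O(\lambda/(cr^3))$ and $p_kn=\Omega((cr^3/\lambda)\log n)$. Condition \eqref{eq:range} asks for $\e_k=O(\lambda/(cr))$ and $p_kn=\Omega(cr/\lambda+\log n)$.

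\subsection{Related Work}\label{sec:related}

\paragraph{Stochastic block models.}
Recovery of a planted edge bisection by convex programming goes back to Boppana \cite{Bop87}. Feige and Kilian \cite{FK01} handled a monotone adversary, and Abbe, Bandeira and Hall \cite{ABH16} analyzed an SDP at logarithmic degrees. The usual method in this area is to exhibit a dual certificate.

\paragraph{Semi-random and stable instances of edge problems.}
Makarychev, Makarychev and Vijayaraghavan \cite{MMV12} obtained approximation algorithms by showing that a planted expander forces SDP vectors to cluster. In \cite{MMV14} they proved integrality for stable instances of Max Cut by a primal argument, in which the vectors on one side of the optimal cut are negated. We use both ideas.

\paragraph{Vertex expansion.}
For worst-case approximation algorithms, see Feige, Hajiaghayi and Lee \cite{FHL08} and Louis, Raghavendra and Vempala \cite{LRV13}. Inequality \eqref{eq:K} below is a standard Poincar\'e inequality, of the kind studied by Bobkov, Houdr\'e and Tetali \cite{BHT00}.

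The closest work is \cite{LV18} itself, and we know of no other proof of its main theorem. That proof reduces integrality, by complementary slackness, to finding a positive semidefinite dual matrix of rank $n-1$. This is reduced to a Laplacian inequality over all pairs in $K\times T$ and $K'\times T'$, which is proved by routing a flow in an auxiliary graph. We keep two of its ingredients, the spectral gap inequality and the harmonic sums \eqref{eq:H}. The dual, the rank argument, the all-pairs inequality and the flow are no longer needed. Louis and Venkat later compared SDP vectors with the means of the planted parts \cite{LV19}, to obtain bi-criteria approximations for $k$-way partitions. Our observation is that this comparison is accurate enough to give exact recovery.

\subsection{SDP Relaxation}\label{sec:sdp}

We analyze the relaxation of \cite{LV18} unchanged. Below, $N(i)$ is the set of neighbors of $i$ in $G$.

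\begin{SDP}\label{sdp}
Minimize $\sum_{i\in V}\eta_i$ over $\eta\in\mathbb R^n$ and $U\succeq0$, subject to
\[
U_{ii}+U_{jj}-2U_{ij}\le\eta_i\quad(i\in V,\ j\in N(i)),\qquad U_{ii}=1\quad(i\in V),\qquad \sum_{i,j\in V}U_{ij}=0.
\]
\end{SDP}

Equivalently, $U$ is the Gram matrix of unit vectors $u_i$ such that $\sum_iu_i=0$ and $\norm{u_i-u_j}^2\le\eta_i$ for all $j\in N(i)$. Since $G$ has no isolated vertex, every $\eta_i$ is nonnegative.

Let $\sigma_i=1$ on $S$ and $\sigma_i=-1$ on $S'$. The \emph{planted solution} is $U^*=\sigma\sigma^{\top}$ with $\eta^*_i=\max_{j\in N(i)}(\sigma_i-\sigma_j)^2$. It is feasible. Its cost is $4|T\cup T'|$, because $\partial S=T\cup T'$. We also prove the integrality theorem \cite[Theorem 1.8]{LV18}, in the range \eqref{eq:range}.

\begin{theorem}\label{thm:integral}
If \eqref{eq:range} holds, then with probability at least $1-1/n$ the planted solution is the only optimal solution of SDP~\ref{sdp}.
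\end{theorem}

\subsection{Proof Overview}\label{sec:overview}

The planted solution pays $4$ at each boundary vertex and nothing elsewhere. In any feasible solution, the means of the two sides are opposite vectors. So the boundary can pay less only to the extent that its vectors stray from these means (Lemma~\ref{lem:boundary}).

Such straying is expensive for the interior (Lemma~\ref{lem:interior}). Expansion holds the interior vectors together, so a stray boundary vector stretches its edges into the interior. Let each interior vertex $i$ divide its cost $\eta_i$ equally among its random edges. Every boundary vertex then collects shares adding up to at least $h$ whole vertices (Lemma~\ref{lem:random}). This makes the cost in the interior at least twice the saving on the boundary.

\subsection{Notation}

Let $R(i)$ be the set of neighbors that $i$ receives in step~2 of Definition~\ref{def:vbm}. For $t\in T\cup T'$, define
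\begin{equation}\label{eq:H}
H(t)=\sum_{i\in R(t)}\frac1{|R(i)|}.
\end{equation}
Given a feasible solution, a nonempty set $A\subseteq V$ and a vector $z$, write
\[
\eta(A)=\sum_{i\in A}\eta_i,\qquad \mu_A=\frac1{|A|}\sum_{i\in A}u_i,\qquad D(A,z)=\sum_{i\in A}\norm{u_i-z}^2 .
\]
Expanding the squares gives the familiar identity
\begin{equation}\label{eq:mean}
D(A,z)=D(A,\mu_A)+|A|\,\norm{z-\mu_A}^2 .
\end{equation}

\section{Exact Recovery for \vbm}\label{sec:proof}

\subsection{A sufficient condition}

The following lemma is deterministic.

\begin{lemma}\label{lem:suff}
Suppose that $H(t)\ge h$ for all $t\in T\cup T'$. Then every feasible solution of SDP~\ref{sdp} satisfies
\begin{equation}\label{eq:main}
\eta(V)\ \ge\ 4|T\cup T'|+\frac1\gamma\max_{i,j}|U_{ij}-\sigma_i\sigma_j| .
\end{equation}
\end{lemma}

Fix a feasible solution. Since $\sum_iu_i=0$ and $|S|=|S'|$, we have $\mu_{S'}=-\mu_S$. Hence
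\[
x_i=u_i-\sigma_i\mu_S
\]
is the deviation of $u_i$ from the mean of its own side. We bound the costs of the boundary and of the interior in terms of these deviations.

\begin{lemma}[Boundary]\label{lem:boundary}
$\displaystyle \eta(T\cup T')\ge4|T\cup T'|-4c\sum_{t\in T\cup T'}\norm{x_t}^2$.
\end{lemma}

\begin{proof}
Let each $t\in T\cup T'$ choose a neighbor $t^*$ in $\cF$. The two lie on opposite sides, so $u_t+u_{t^*}=x_t+x_{t^*}$. Since $u_t$ and $u_{t^*}$ are unit vectors,
\[
\eta_t\ \ge\ \norm{u_t-u_{t^*}}^2\ =\ 4-\norm{x_t+x_{t^*}}^2\ \ge\ 4-2\norm{x_t}^2-2\norm{x_{t^*}}^2 .
\]
Now sum over $t$. Each vertex is chosen at most $c$ times, and $2+2c\le4c$.
\end{proof}

\begin{lemma}[Interior]\label{lem:interior}
If $H(t)\ge h$ for all $t\in T$, then
\[
\eta(K)\ \ge\ 4c\sum_{t\in T}\norm{x_t}^2+\frac1\gamma\sum_{i\in S}\norm{x_i}^2 .
\]
The same holds with $K',T',S'$ in place of $K,T,S$.
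\end{lemma}

\begin{proof}
Let $E_K$ be the edge set of the graph placed on $K$ in step~3, let $d_i$ be its degrees, and let $z=\sum_{i\in K}d_iu_i/\sum_{i\in K}d_i$. The Rayleigh quotient formula for the spectral gap, applied in each coordinate, gives the second inequality in
\[
\lambda d_{\min}D(K,z)\ \le\ \lambda\sum_{i\in K}d_i\norm{u_i-z}^2\ \le\sum_{\{i,j\}\in E_K}\norm{u_i-u_j}^2\ \le\ \frac12\sum_{i\in K}d_i\eta_i .
\]
By \eqref{eq:mean} and $d_i\le rd_{\min}$, it follows that
\begin{equation}\label{eq:K}
D(K,\mu_K)\ \le\ D(K,z)\ \le\ \frac r{2\lambda}\,\eta(K).
\end{equation}

Next, for $i\in K$ and $t\in R(i)$ we have $\norm{u_t-\mu_K}^2\le2\eta_i+2\norm{u_i-\mu_K}^2$. Average this over $t\in R(i)$, and sum over all $i\in K$ with $R(i)\neq\emptyset$. Each $t\in T$ receives total weight $H(t)\ge h$, so by \eqref{eq:K},
\begin{equation}\label{eq:T}
h\,D(T,\mu_K)\ \le\ 2\eta(K)+2D(K,\mu_K)\ \le\ \gamma\,\eta(K).
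\end{equation}

Finally, we move the center from $\mu_K$ to $\mu_S$. The point $\mu_S$ lies on the segment from $\mu_K$ to $\mu_T$, so it is at least as close to $\mu_T$ as $\mu_K$ is. By \eqref{eq:mean}, the move increases neither $D(T,\cdot)$ nor $D(S,\cdot)$. Using \eqref{eq:K}, \eqref{eq:T} and $h=8c\gamma$, we get
\begin{align*}
\sum_{t\in T}\norm{x_t}^2&=D(T,\mu_S)\le D(T,\mu_K)\le\frac1{8c}\,\eta(K),\\
\sum_{i\in S}\norm{x_i}^2&=D(S,\mu_S)\le D(S,\mu_K)\le\Big(\frac r{2\lambda}+\frac1{8c}\Big)\eta(K)\le\frac\gamma2\,\eta(K).
\end{align*}
Thus each of the two terms in the lemma is at most $\eta(K)/2$. The other side is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Add Lemma~\ref{lem:boundary} to the two cases of Lemma~\ref{lem:interior}. The sums over $T$ and $T'$ cancel, leaving
\[
\eta(V)\ \ge\ 4|T\cup T'|+\frac1\gamma\sum_{k\in V}\norm{x_k}^2 .
\]
This implies \eqref{eq:main}, because $U_{ii}=\sigma_i^2$ and, for $i\ne j$,
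\[
|U_{ij}-\sigma_i\sigma_j|=\tfrac12\norm{\sigma_iu_i-\sigma_ju_j}^2=\tfrac12\norm{\sigma_ix_i-\sigma_jx_j}^2\le\norm{x_i}^2+\norm{x_j}^2 .\qedhere
\]
\end{proof}

\subsection{Satisfying the sufficient condition}

\begin{lemma}\label{lem:random}
If \eqref{eq:range} holds, then with probability at least $1-1/n$ we have $H(t)\ge h$ for all $t\in T\cup T'$.
\end{lemma}

\begin{proof}
Fix $t\in T$, and write $p=p_1$ and $\e=\e_1$. Call $i\in K$ \emph{good} if $t\in R(i)$ and $|R(i)\setminus\{t\}|\le2p\e n$. These two conditions are independent, and the second has probability at least $1/2$ by Markov's inequality. Different vertices $i$ involve disjoint sets of pairs. So the number $Z$ of good vertices is a sum of independent indicators, and $\mathbb EZ\ge p|K|/2\ge pn/8$.

The Chernoff bound $\mathbb P[Z\le\mathbb EZ/2]\le e^{-\mathbb EZ/8}$ \cite[Theorem 4.5]{MU05} shows that $Z\ge pn/16$, except with probability at most $e^{-pn/64}\le n^{-2}$. In that case,
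\[
H(t)\ \ge\ \frac{pn/16}{1+2p\e n}\ =\ \Big(\frac{16}{pn}+32\e\Big)^{-1}\ \ge\ \Big(\frac1{2h}+\frac1{2h}\Big)^{-1}=\ h .
\]
The same argument applies to $t\in T'$. A union bound over $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:integral} and~\ref{thm:main}]
Assume the event of Lemma~\ref{lem:random}. It concerns only the random edges, so \eqref{eq:main} holds whatever is chosen in steps 3--5.

The planted solution costs $4|T\cup T'|$. By \eqref{eq:main}, it is optimal, and every optimal solution has $U=U^*$. The constraints then give $\eta_i\ge\eta_i^*$ for all $i$, and equality of the costs forces $\eta=\eta^*$. This proves Theorem~\ref{thm:integral}.

The algorithm computes a feasible solution of cost within $1/n$ of the optimum, which takes polynomial time (Appendix~\ref{app:solve}). It then splits the vertices $j$ by the sign of $U_{1j}$. Since $8\gamma\le h\le n/64$ by \eqref{eq:range}, inequality \eqref{eq:main} gives $|U_{1j}-\sigma_1\sigma_j|\le\gamma/n<1$ for all $j$. So the output is $\{S,S'\}$, which proves Theorem~\ref{thm:main}.
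\end{proof}

\begin{remark}
Louis and Venkat also state a deterministic criterion \cite[Theorem 2.23]{LV18}. With degrees counted before the adversary acts, it says that the SDP is integral if $H(t)\ge\alpha\sum_{s:\{s,t\}\in\cF}1/\deg_{\cF}(s)$ for all $t\in T\cup T'$, where $\alpha$ depends only on $c,r,\lambda_1,\lambda_2$. The sum is at least $1/c$, so Lemma~\ref{lem:suff} gives this criterion with $\alpha=ch$.
\end{remark}

\appendix

\section{Solving the SDP}\label{app:solve}

We record the routine check that the standard complexity bound for SDPs applies. The bound is due to Gr\"otschel, Lov\'asz and Schrijver \cite{GLS81}, and we use the form in \cite[Theorem 1.1]{dKV16}. Consider a rational SDP in standard form. Suppose that, within the affine space defined by its equations, the feasible region lies between two Frobenius balls of known radii $\rho_1\le\rho_2$ about a known rational point. Then a rational feasible point of cost within $\delta$ of the optimum can be found in time polynomial in the size of the data, $\log(\rho_2/\rho_1)$ and $\log(1/\delta)$.

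Let $\one$ be the all-ones vector and $J=\one\one^{\top}$. In SDP~\ref{sdp}, replace the constraints $\sum_{i,j}U_{ij}=0$, $U\succeq0$ by the equivalent pair $U\one=0$, $U+J\succeq0$. Add the bounds $0\le\eta_i\le5$, which do not change the optimum. To reach standard form, take as the variable the block diagonal matrix $X$ formed by $U+J$ and the slacks of the linear inequalities. At the point $U=(nI-J)/(n-1)$, $\eta=4\cdot\one$, we have $X\succeq I$, so $\rho_1=1$ works. A feasible $X$ has $O(n^2)$ nonzero entries, all bounded by $5$, so $\rho_2=O(n)$ works.

\section{Instances where exact recovery is impossible}\label{app:bad}

This example is not used in the proof. It explains why the theorem must be read with $c\ge1$.

Let $\cF$ be empty. Fix $\e_1=\e_2=\e\in(0,1/4)$, let $p_1=p_2=C(\ln n)/n$ for any constant $C$, and use complete graphs in step~3. Pick $v\in T$ and $v'\in T'$, and let $d=\e n-1$. With probability $1-o(1)$, each of $v,v'$ receives at most $d$ random edges. The adversary then completes $A=S\setminus\{v\}$ and $A'=S'\setminus\{v'\}$ to cliques. It gives $v$ exactly $d$ neighbors in $K$, and $v'$ exactly $d$ neighbors in $K'$. It also joins $v$ to all of $T'\setminus\{v'\}$, and $v'$ to all of $T\setminus\{v\}$.

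Now $v$ and $v'$ have disjoint neighborhoods, each has $d$ neighbors in each clique, and no edge joins the cliques. So some automorphism exchanges $v$ and $v'$ while preserving $A$ and $A'$. If the vertices are named uniformly at random, then given this graph, the partitions $\{A\cup\{v\},A'\cup\{v'\}\}$ and $\{A\cup\{v'\},A'\cup\{v\}\}$ are equally likely to be the planted one. Hence no algorithm succeeds with probability above $1/2+o(1)$.

\end{document}
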